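\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\sub}{\subseteq}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{exam}[lemma]{Example}

\begin{document}

\title{\bf Canonical trees of tree-decompositions\\ via clique separators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carmesin, Hamann and Miraftab showed that the robust principal profiles of an arbitrary graph, among them its ends and principal tangles, are distinguished efficiently by a canonical tree of tree-decompositions. We give a short and self-contained proof.

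The proof has two independent steps. One uncrossing argument shows that the separators selected by a lexicographic rule can all be turned into cliques at once. The resulting graph is then cut along its separating cliques, in order of size.
\end{abstract}

\section{Introduction}

A tree-decomposition that is invariant under the automorphisms of a graph makes these automorphisms act on a tree. This is how Dunwoody and Kr\"on~\cite{DK} use vertex cuts to split groups with more than one end. Every finite graph has an invariant tree-decomposition that distinguishes its tangles efficiently, that is, by separations of the least possible order~\cite{DHL}. Without invariance, this is the tangle tree theorem of Robertson and Seymour~\cite{GMX}.

An infinite graph need not have an invariant tree-decomposition that distinguishes all its ends~\cite{DK}. Carmesin, Hamann and Miraftab~\cite{CHM} found a substitute that always exists. They decompose the graph, then the torsos of that decomposition, and so on, and they do not merge the results. The object obtained is called a \emph{tree of tree-decompositions}. Their theorem concerns robust principal profiles, a common generalisation of ends, principal tangles and robust $k$-blocks.

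\begin{thm}[\cite{CHM}]\label{thm_intro}
For every set $\Pcal$ of robust principal profiles of a graph~$G$, some canonical tree of tree-decompositions of~$G$ efficiently distinguishes all the distinguishable pairs in~$\Pcal$.
\end{thm}

Our aim is a simpler proof of this theorem, including its precise forms that prescribe the adhesion on each level. These are Theorem~\ref{thm_main} and Corollary~\ref{cor_levels} below.

\medskip

We know of two earlier proofs. The original one transfers the profiles to the torsos at each level, prepares each torso by an auxiliary decomposition, and then runs a transfinite recursion in it. That recursion relies on an extension theorem of Carmesin~\cite{C}. A shorter proof is due to Elbracht, Kneip and Teegen~\cite{EKT}. They prove an abstract theorem about families that `thinly splinter'. The efficient separations of an infinite graph need not form such a family, so they verify its hypotheses for the separators instead. They then convert the resulting nested set of separators into tree-decompositions, by way of nested sets of separations and a representation theorem for infinite tree sets~\cite{GK}.

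\medskip

Here is our construction. Say that a separation \emph{splits} a vertex set if neither side contains that set. Given two profiles, consider the separations of least order $k$ that distinguish them. Keep those that split the fewest separators selected for smaller orders. Among these, keep those that split the fewest minimal separators of size~$k$, and select their separators. When this has been done for all pairs, turn every selected separator into a clique. Finally, cut the new graph along its separating cliques of size~$0$, cut the parts along their separating cliques of size~$1$, and so on.

Two things make the proof short. First, the number of split sets is finite for every separation of finite order, in any graph, and it is submodular. So it merely refines the order of a separation, and one uncrossing argument covers equal and different orders together. Second, once the cliques have been added, the decomposition no longer refers to the profiles. So the torsos need no preparation, and no uncrossing takes place in them. We use neither nested sets of separations nor tree sets, and we prove all the lemmas we need.

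Minimising a crossing number is an idea we take from Dunwoody and Kr\"on~\cite{DK}. Doing so for each pair of profiles, order by order, and retaining only the separators comes from~\cite{EKT}, which is the work closest to ours. For finite graphs, the decomposition along cliques of one size is due to Elberfeld and Schweitzer~\cite{ES}. Further sources are named at the end of the paper.

\medskip

Section~\ref{sec_sep} contains the definitions and elementary facts about separations and profiles. Section~\ref{sec_td} decomposes a graph along its smallest separating cliques, and Section~\ref{sec_parts} shows that efficiency passes to iterated torsos. The uncrossing argument is in Section~\ref{sec_opt}. We deduce the theorem in Section~\ref{sec_ttd} and close with some remarks.

\section{Separations and profiles}\label{sec_sep}

We follow the notation of~\cite{D}; in particular $0\in\N$. Let $G$ be a graph with vertex set~$V$. We identify components with their vertex sets. A \emph{clique} is a possibly empty set of pairwise adjacent vertices. Two vertex sets \emph{touch} if they intersect or an edge joins them. A set $X\sub V$ \emph{separates} a set $U\sub V$ if $U$ meets at least two components of $G-X$, and it \emph{separates}~$G$ if it separates~$V$. A component $C$ of $G-X$ is \emph{full} if $N(C)=X$. We call $X$ a \emph{minimal separator} if $G-X$ has at least two full components.

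A \emph{separation} is a pair $s=(A,B)$ with $A\cup B=V$ and no edge between $A\sm B$ and $B\sm A$. Its \emph{separator} is $A\cap B$ and its \emph{order} is $|s|:=|A\cap B|$. All our separations have finite order. We write
\[
(A,B)^*:=(B,A)\quad\text{and}\quad (A,B)\vee(C,D):=(A\cup C,B\cap D),
\]
and $(A,B)\le(C,D)$ if $A\sub C$ and $B\supseteq D$. Counting the contribution of each vertex gives
\begin{equation}\label{eq_order}
|r\vee s|+|r^*\vee s^*|=|r|+|s|.
\end{equation}

Let $\ell\in\N\cup\{\aleph_0\}$. An \emph{$\ell$-profile} is a set $P$ of separations of order less than~$\ell$ that contains $s$ or~$s^*$ whenever $|s|<\ell$, and satisfies the following.
\begin{enumerate}[(P1)]
\item If $r\le s$ and $s\in P$, then $r^*\notin P$.
\item If $r,s\in P$, then $(r\vee s)^*\notin P$.
\end{enumerate}
A \emph{profile} is an $\ell$-profile for some~$\ell$, which may vary from profile to profile. It is \emph{principal} if $\bigcap_i(B_i\sm A_i)\ne\emptyset$ for every family of its elements $(A_i,B_i)$ with a common separator. A profile $P$ is \emph{robust} if it contains $r\vee s$ or $r\vee s^*$ whenever $r\in P$ and $s$ is a separation for which both of these have order less than~$|r|$.

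A separation $s$ \emph{distinguishes} two sets of separations if one of them contains~$s$ and the other contains~$s^*$. It does so \emph{efficiently} if no separation of smaller order does.

\begin{lemma}\label{lem_corner}
Let $P$ and $Q$ be profiles with $s\in P$ and $s^*\in Q$, and let $|r\vee s|\le|s|$. If $P$ contains $r$ or $r\vee s$, then $r\vee s$ distinguishes $P$ and~$Q$.
\end{lemma}

\begin{proof}
Each of the two profiles contains $r\vee s$ or its inverse. If $r\in P$, then $r\vee s\in P$ by~(P2). As $(r\vee s)^*\le s^*$, we have $r\vee s\notin Q$ by~(P1).
\end{proof}

Principal profiles give havens in the sense of Seymour and Thomas~\cite{ST}:

\begin{lemma}\label{lem_haven}
Let $P$ be a principal $\ell$-profile. For every set $X$ of fewer than $\ell$ vertices, $G-X$ has a component $P(X)$ such that a separation $(A,B)$ with separator~$X$ lies in~$P$ if and only if $P(X)\sub B$. Any two components $P(X)$ and $P(Y)$ touch.
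\end{lemma}

\begin{proof}
Some vertex lies in $B\sm A$ for all $(A,B)\in P$ with separator~$X$. The component of that vertex serves as~$P(X)$.

For $C=P(X)$ put $s_C:=(V\sm C,C\cup N(C))$. Then $s_C\in P$, since otherwise (P2), applied to $s_C^*$ and $(V\sm C,C\cup X)$, would give $(X,V)\notin P$. If $C$ did not touch $D=P(Y)$, we would have $s_D^*\le s_C$, contrary to~(P1).
\end{proof}

\begin{lemma}\label{lem_full}
Let $s$ distinguish two principal profiles $P$ and $Q$ efficiently, and let $X$ be its separator. Then $P(Z)=Q(Z)$ whenever $|Z|<|X|$. Moreover, $P(X)$ and $Q(X)$ are full components on different sides of~$s$.
\end{lemma}

\begin{proof}
If $P(Z)\ne Q(Z)$, then $(V\sm P(Z),P(Z)\cup Z)$ distinguishes $P$ and~$Q$. This gives the first assertion. By Lemma~\ref{lem_haven}, $C:=P(X)$ and $Q(X)$ lie on different sides of~$s$. Let $Z:=N(C)$. Then $C$ is a component of $G-Z$ that touches $P(Z)$, so $P(Z)=C$. But $Q(Z)\ne C$, as $C$ does not touch $Q(X)$. Hence $Z=X$. By symmetry, $Q(X)$ is full too.
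\end{proof}

The only finiteness result we need is due to Halin~\cite[2.4]{H}.

\begin{lemma}\label{lem_halin}
Given $u,v\in V$ and $k\in\N$, there are only finitely many sets $Z$ of at most $k$ vertices such that $u$ and $v$ lie in distinct full components of $G-Z$.
\end{lemma}

\begin{proof}
We use induction on~$k$. We may assume that there is a non-empty such set, so that $k\ge1$ and we can fix a $u$--$v$ path. Every such $Z$ contains one of the finitely many inner vertices $w$ of this path, and $Z\sm\{w\}$ is such a set for $G-w$ and $k-1$.
\end{proof}

A separation $(A,B)$ \emph{splits} a set $Z\sub V$ if $Z\not\sub A$ and $Z\not\sub B$. In that case $A\cap B$ separates~$Z$. Any two vertices of~$Z$ are joined through every full component of $G-Z$, so
\begin{equation}\label{eq_meet}
\text{\em a set that separates $Z$ meets every full component of $G-Z$.}
\end{equation}

\begin{lemma}\label{lem_count}
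Let $\Zcal$ be a set of minimal separators of size at most $k\in\N$. Then the number $c(s)$ of sets in~$\Zcal$ split by a separation~$s$ is finite, and
\[
c(r\vee s)+c(r^*\vee s^*)\le c(r)+c(s)
\]
for all separations $r$ and~$s$. The inequality is strict if the separator of~$r$ lies in~$\Zcal$ and is split by~$s$.
\end{lemma}

\begin{proof}
If $s$ splits $Z\in\Zcal$, then by~\eqref{eq_meet} two vertices of the finite separator of~$s$ lie in distinct full components of $G-Z$. So $c(s)$ is finite by Lemma~\ref{lem_halin}.

Let $r=(A,B)$ and $s=(C,D)$. A set split by $r\vee s$ has a vertex outside $A\cup C$ and a vertex outside $B\cap D$, so it is split by $r$ or by~$s$. The same goes for $r^*\vee s^*$. A set split by both has a vertex outside $A\cup C$ and a vertex outside $B\cup D$, so it is split by both $r$ and~$s$. Finally, $A\cap B$ lies in $A\cup C$ and in $B\cup D$, so it contributes nothing on the left.
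\end{proof}

\section{Tree-decompositions}\label{sec_td}

A \emph{tree-decomposition} of~$G$ consists of a tree and a vertex set of~$G$, called a \emph{part}, for each of its nodes. Every vertex and every edge of~$G$ must lie in a part, and the nodes whose parts contain a given vertex must form a subtree. Deleting an edge of the tree leaves two subtrees, and the unions of their parts form the separation \emph{induced} by that edge. Its separator, the \emph{adhesion set} of the edge, is the intersection of the parts at the two ends of the edge. The decomposition is \emph{$k$-balanced} if every adhesion set has size~$k$. The \emph{torso} of a part $U$ arises from $G[U]$ by turning the adhesion sets contained in~$U$ into cliques. The axioms imply that the neighbourhood of each component of $G-U$ lies in one of these adhesion sets.

We need only one property of iterated torsos. Call a graph $H$ a \emph{$k$-piece} of~$G$ if $V(H)\sub V$, if $G[V(H)]\sub H$, and if the neighbourhood in~$G$ of every component of $G-V(H)$ is a clique of~$H$ with fewer than $k$ vertices. Note that $G$ is a $k$-piece of itself for every~$k$.

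\begin{lemma}\label{lem_piece}
Let $H$ be a $k$-piece of~$G$.
\begin{enumerate}[\rm(i)]
\item If $W\sub V$ is connected in~$G$, then $W\cap V(H)$ is empty or connected in~$H$.
\item Every torso $H'$ of a $k$-balanced tree-decomposition of~$H$ is a $(k+1)$-piece of~$G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In a path of $G[W]$ with ends in~$H$, replace each passage through a component of $G-V(H)$ by an edge of~$H$.

(ii) Let $D$ be a component of $G-V(H')$. If $D$ avoids~$H$, then it is a component of $G-V(H)$, and $N(D)$ is as required. Otherwise, apply~(i) to~$D$ and to $D\cup\{v\}$ for each $v\in N(D)$. This shows that $D\cap V(H)$ lies in one component of $H-V(H')$, and that every $v\in N(D)$ is adjacent in~$H$ to that component. So $N(D)$ lies in an adhesion set contained in $V(H')$.
\end{proof}

The next proposition generalises the block-cutvertex tree. For finite graphs, the construction is that of \cite[Lemma~3.8]{ES}. A construction is \emph{canonical} if it commutes with all isomorphisms of its input.

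\begin{prop}\label{prop_cliques}
Let $k\in\N$, and let $H$ be a graph that no clique of fewer than $k$ vertices separates. Let $\Xcal$ be the set of cliques of size~$k$ that separate~$H$. Then $H$ has a canonical tree-decomposition with distinct parts such that:
\begin{enumerate}[\rm(i)]
\item every adhesion set belongs to~$\Xcal$, and every clique lies in a part;
\item it induces $(V(H)\sm C,C\cup X)$ for every $X\in\Xcal$ and every component $C$ of $H-X$;
\item if $U$ is a part, then no clique of at most $k$ vertices separates $H[U]$.
\end{enumerate}
\end{prop}

\begin{proof}
For $X\in\Xcal$, every component of $H-X$ is full, because its neighbourhood is a separating clique. Call a vertex set \emph{inseparable} if no member of~$\Xcal$ separates it. Cliques are inseparable. By Zorn's lemma, every inseparable set lies in a maximal one, which we call a \emph{block}.

Let $T$ be the graph whose nodes are the vertex sets that are blocks or belong to~$\Xcal$, two nodes being adjacent if one properly contains the other. Thus every edge joins a member of~$\Xcal$ to a block with more than $k$ vertices. Each node will be its own part, so (i) holds and all vertices and edges are covered.

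Let $X\in\Xcal$. A node $U\ne X$ is inseparable and not contained in~$X$, so it meets exactly one component $C_X(U)$ of $H-X$. We have:
\begin{enumerate}[(a)]
\item $C_X$ is constant on every component of $T-X$;
\item $C_X$ takes distinct values on distinct neighbours of~$X$.
\end{enumerate}
Indeed, (a) holds because one of any two adjacent nodes contains the other. For~(b), let $U$ and $W$ be neighbours of~$X$ with $C_X(U)=C_X(W)$. By~(a) we have $C_Y(U)=C_Y(X)=C_Y(W)$ for every other $Y\in\Xcal$. So $U\cup W$ is inseparable, and the blocks $U$ and $W$ are equal. By (a) and~(b), $T$ has no cycle.

We now show that any two nodes $U,W$ are joined by a path. Let $d(U,W)$ be the number of sets in~$\Xcal$ that separate $U\cup W$. To see that it is finite, let $U_0:=U$ if $U$ is finite, and let $U_0$ consist of $k+1$ vertices of~$U$ otherwise. Define $W_0$ likewise. A set counted by $d(U,W)$ contains neither $U_0$ nor~$W_0$, so it separates the finite set $U_0\cup W_0$, and Lemma~\ref{lem_halin} applies.

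We use induction on $d(U,W)$. If it is~$0$, then $U\cup W$ lies in a block, which is equal or adjacent to each of $U$ and~$W$. Otherwise let $X\in\Xcal$ separate $U\cup W$, and consider any $Y\in\Xcal$ that separates $U\cup X$. Then $Y\ne X$. Every component of $H-X$ that avoids~$Y$ lies in $C_Y(X)$, since it is full. As $C_Y(U)\ne C_Y(X)$, the clique $Y$ must meet $C_X(U)$, and so it avoids $C_X(W)$. Hence $W$ meets $C_Y(X)$, and $Y$ separates $U\cup W$. This proves $d(U,X)<d(U,W)$. By symmetry $d(X,W)<d(U,W)$, which completes the induction.

So $T$ is a tree. By (a) and~(b), two nodes other than $X\in\Xcal$ lie in the same component of $T-X$ if and only if they meet the same component of $H-X$. Hence $U\cap W\sub X$ for every $X\in\Xcal$ on the path between two nodes $U$ and~$W$. Every other inner node of this path contains such an~$X$. Thus we have a tree-decomposition, and the description of the components of $T-X$ gives~(ii).

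For~(iii), note that $H[U]$ is the torso of~$U$. If a clique $Z\sub U$ of at most $k$ vertices separates $H[U]$, then by Lemma~\ref{lem_piece} it separates $U$ in~$H$. But then $Z\in\Xcal$, whereas $U$ is inseparable.
\end{proof}

\section{Profiles and pieces}\label{sec_parts}

Let $H$ be a piece of~$G$. The \emph{restriction} of a separation $(A,B)$ of~$G$ to~$H$ is $(A\cap V(H),B\cap V(H))$. A profile $P$ of~$G$ \emph{induces} on~$H$ the set $P_H$ of those restrictions of its elements that are separations of~$H$.

\begin{lemma}\label{lem_induced}
Let $X$ be the separator of a separation of order~$k$ that distinguishes two principal profiles $P$ and $Q$ efficiently. Let $H$ be a $k$-piece of~$G$ with $X\sub V(H)$. Then:
\begin{enumerate}[\rm(i)]
\item all the components $P(Z)$ and $Q(Z)$ meet $V(H)$;
\item if $(A,B)\in P_H$, then $P(A\cap B)\cap V(H)\sub B\sm A$, and likewise for~$Q$;
\item no separation of~$H$ of order less than $k$ distinguishes $P_H$ and~$Q_H$.
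\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $P(Z)$, say, lies in a component $D$ of $G-V(H)$, and let $S:=N(D)$. Then $|S|<k$. Since $P(S)$ touches $P(Z)$, we have $P(S)=D$, and so $Q(S)=D$ by Lemma~\ref{lem_full}. Thus $D$ touches both $P(X)$ and $Q(X)$. This is impossible, as $D$ is connected and avoids~$X$.

(ii) Let $(A,B)$ be the restriction of an element of~$P$ with separator~$Y$, and let $Z:=A\cap B\sub Y$. As $P(Y)$ avoids $Z$ and touches $P(Z)$, it lies in $P(Z)$. By~(i) it has a vertex in~$H$, and this vertex lies in $B\sm A$. Now $P(Z)\cap V(H)$ is connected in $H-Z$ by Lemma~\ref{lem_piece}\,(i), so all of it lies in $B\sm A$.

(iii) If $Z$ is the separator of a separation that distinguishes $P_H$ and~$Q_H$, then $P(Z)\ne Q(Z)$ by (i) and~(ii). So $|Z|\ge k$ by Lemma~\ref{lem_full}.
\end{proof}

\section{Optimal separations}\label{sec_opt}

Let $\Pcal$ be a set of robust principal profiles of~$G$. For $k=0,1,2,\dots$ in turn we define a set $\Ncal_k$ of minimal separators of size~$k$. For a separation~$s$, let $a_k(s)$ be the number of sets in $\bigcup_{j<k}\Ncal_j$ that it splits, and let $b_k(s)$ be the number of minimal separators of size~$k$ that it splits. By Lemma~\ref{lem_count},
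\[
f_k(s):=\big(|s|,\,a_k(s),\,b_k(s)\big)
\]
lies in~$\N^3$. Clearly $f_k(s^*)=f_k(s)$. We add tuples entrywise and compare them lexicographically.

A separation of order~$k$ is \emph{optimal} for two profiles in~$\Pcal$ if it distinguishes them and minimises $f_k$ among all the separations that do. Let $\Ncal_k$ consist of the separators of all the optimal separations of order~$k$. Optimal separations are efficient, so these are minimal separators by Lemma~\ref{lem_full}. Since $\N^3$ is well-ordered, every two distinguishable profiles in~$\Pcal$ have an optimal separation. Put $\Ncal:=\bigcup_{k\in\N}\Ncal_k$.

\begin{thm}\label{thm_uncross}
No set in~$\Ncal$ separates another.
\end{thm}

\begin{proof}
Suppose that $r$ and $s$ are optimal separations with separators $X$ and~$Y$, one of which separates the other. Choose them with $k:=\max\{|r|,|s|\}$ minimum, and name them so that $f_k(r)\le f_k(s)$. Then $|s|=k$.

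By Lemma~\ref{lem_full}, each of $r$ and $s$ has a full component on either side. So \eqref{eq_meet} shows that if $Y$ separates~$X$, then $r$ splits~$Y$. Thus $X$ separates $Y$ in any case, and by the same argument $s$ splits~$X$.

If $|r|=k$, let $f:=f_k$. If $|r|<k$, let $f$ consist of the first two entries of~$f_k$. In both cases $X$ is among the sets counted by the last entry of~$f$. Hence \eqref{eq_order} and Lemma~\ref{lem_count} give
\begin{equation}\label{eq_strict}
\begin{aligned}
f(r\vee s)+f(r^*\vee s^*)&<f(r)+f(s),\\
f(r\vee s^*)+f(r^*\vee s)&<f(r)+f(s).
\end{aligned}
\end{equation}

Let $s$ be optimal for $Q$ and~$Q'$, with $s\in Q$ and $s^*\in Q'$. As $|r|\le|s|$, each of these profiles contains $r$ or~$r^*$. Replacing $r$ by $r^*$ if necessary, we assume $r\in Q$. Then $f(r\vee s)\ge f(s)$, because by Lemma~\ref{lem_corner} the separation $r\vee s$ has order greater than~$k$ or distinguishes $Q$ and~$Q'$. So $f(r^*\vee s^*)<f(r)\le f(s)$ by~\eqref{eq_strict}. If $r^*$ were in~$Q'$, the same reasoning would give $f(r^*\vee s^*)\ge f(s)$. Hence $r\in Q'$, and now this reasoning gives $f(r\vee s^*)\ge f(s)$. Using \eqref{eq_strict} again, we have both
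\begin{equation}\label{eq_small}
f(r^*\vee s^*)<f(r)\quad\text{and}\quad f(r^*\vee s)<f(r).
\end{equation}

Let $r$ be optimal for $P$ and~$P'$, with $r^*\in P$. If $|r|=k$, then $P$ contains $s$ or~$s^*$. By Lemma~\ref{lem_corner}, one of $r^*\vee s$ and $r^*\vee s^*$ then distinguishes $P$ and~$P'$, so \eqref{eq_small} contradicts the optimality of~$r$.

If $|r|<k$, then $a_k(r)=0$ by the minimality of~$k$. So $f(r)=(|r|,0)$, and \eqref{eq_small} says that $r^*\vee s$ and $r^*\vee s^*$ both have order less than~$|r|$. As $P$ is robust, it contains one of them. That one distinguishes $P$ and~$P'$ by Lemma~\ref{lem_corner}, again contrary to the optimality of~$r$.
\end{proof}

\section{Trees of tree-decompositions}\label{sec_ttd}

The following definitions are those of~\cite{CHM}. A \emph{tree of tree-decompositions} of~$G$ is a rooted tree in which every node $t$ carries a graph $G_t$ and a tree-decomposition of~$G_t$. The root carries~$G$, and the children of~$t$ carry distinct torsos of the decomposition at~$t$. It \emph{distinguishes} two profiles $P,Q$ of~$G$ \emph{efficiently} if the decomposition at some node~$t$ induces a separation that distinguishes $P_{G_t}$ and $Q_{G_t}$ efficiently and is the restriction of a separation of~$G$ that distinguishes $P$ and $Q$ efficiently. It is \emph{canonical with respect to~$\Pcal$} if its construction commutes with isomorphisms of pairs $(G,\Pcal)$.

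The \emph{depth} of a node is its distance from the root. We first prove the theorem in the form of \cite[Remark~8.3]{CHM}, which contains Theorem~\ref{thm_intro}.

\begin{thm}\label{thm_main}
Let $\Pcal$ be a set of robust principal profiles of a graph~$G$. Then $G$ has a tree of tree-decompositions, canonical with respect to~$\Pcal$, such that:
\begin{enumerate}[\rm(1)]
\item it distinguishes every two distinguishable profiles in~$\Pcal$ efficiently;
\item the decomposition at each node of depth~$k$ is $k$-balanced;
\item each node has one child for each part of its decomposition, and this child carries the torso of that part.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Ncal$ be as in Section~\ref{sec_opt}, and obtain $G^+$ from~$G$ by turning every set in~$\Ncal$ into a clique. By Theorem~\ref{thm_uncross},
\begin{equation}\label{eq_same}
\text{\em $G-X$ and $G^+-X$ have the same components for every $X\in\Ncal$.}
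\end{equation}

We build the tree from the root. Writing $V_t:=V(G_t)$, we maintain the following for every node $t$ of depth~$k$:
\begin{quote}\em
$G_t$ is a $k$-piece of~$G$ and a subgraph of $G^+[V_t]$, and no clique of $G^+[V_t]$ with fewer than $k$ vertices separates $G^+[V_t]$.
\end{quote}
This holds at the root. Given~$t$, apply Proposition~\ref{prop_cliques} to $G^+[V_t]$. The result is also a $k$-balanced tree-decomposition of the spanning subgraph~$G_t$. Assign it to~$t$, and give $t$ children as in~(3). They inherit the condition above by Lemma~\ref{lem_piece}\,(ii) and Proposition~\ref{prop_cliques}\,(i) and~(iii). Thus (2) and~(3) hold. No choices were made in defining $\Ncal$ or the decompositions, so the construction is canonical.

For~(1), let $X$ be the separator of an optimal separation for $P,Q\in\Pcal$, and let $k:=|X|$. Then $s:=(V\sm P(X),P(X)\cup X)$ distinguishes $P$ and $Q$ efficiently. Since $X$ is a clique of~$G^+$, Proposition~\ref{prop_cliques}\,(i) lets us descend from the root to a node $t$ of depth~$k$ with $X\sub V_t$. The sets $P(X)\cap V_t$ and $Q(X)\cap V_t$ are non-empty by Lemma~\ref{lem_induced}\,(i), and connected in~$G_t$ by Lemma~\ref{lem_piece}\,(i). By~\eqref{eq_same}, they are therefore distinct components of $G^+[V_t]-X$. So the decomposition at~$t$ induces the restriction of~$s$, by Proposition~\ref{prop_cliques}\,(ii). This restriction has order~$k$ and distinguishes $P_{G_t}$ and~$Q_{G_t}$. It does so efficiently by Lemma~\ref{lem_induced}\,(iii).
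\end{proof}

The formulation in \cite[Theorem~6.2]{CHM} reserves every second level for auxiliary decompositions. We can take all of these to be trivial. Number the \emph{levels} consecutively, with the root on level~$1$ as in~\cite{CHM} if $G$ is connected, and on level~$0$ otherwise. Example~\ref{ex_level} shows that this extra level is necessary.

\begin{coro}\label{cor_levels}
Theorem~\ref{thm_main} remains true with {\rm(2)} and {\rm(3)} replaced by the following.
\begin{enumerate}[\rm(a)]
\item A node on level~$2k$ carries a $k$-balanced decomposition and has one child for each of its torsos.
\item A node on level $2k+1$ carries a decomposition whose adhesion sets have size at most~$k$, and it has at most one child.
\end{enumerate}
\end{coro}

\begin{proof}
Between each node $t$ other than the root and its parent, insert a node that carries $G_t$ and the decomposition with a single part. This doubles the depths of the old nodes. If $G$ is connected, then the decomposition at the root has a single part, and we delete the root.
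\end{proof}

Let us recall why the theorem covers ends and principal tangles. An end defines the set of all separations $(A,B)$ such that its rays have tails in~$B$. Neither this set nor a tangle contains three separations $(A_i,B_i)$ with $G[A_1]\cup G[A_2]\cup G[A_3]=G$, while a failure of (P1), (P2) or robustness would give three such separations, not necessarily distinct. Both ends and principal tangles point to one component of $G-X$ for each separator~$X$ of their elements. So they are robust principal profiles. Robust $k$-blocks give such profiles as well; see \cite[Section~6]{CHM}.

\section{Concluding remarks}

The proof is complete. We add two comments on the statement of the theorem.

\begin{remark}
In Lemma~\ref{lem_induced}, if $P$ is a robust principal $\ell$-profile of~$G$, then $P_H$ is one of~$H$. So the induced sets distinguished in the proof of Theorem~\ref{thm_main} are profiles, although we never used this. Indeed, every separation of~$H$ extends to a separation of~$G$ with the same separator: add each component of $G-V(H)$ to one side that contains its neighbourhood. Together with Lemma~\ref{lem_induced}\,(i) and~(ii), this shows that $P_H$ contains exactly one of $s$ and $s^*$ whenever $|s|<\ell$, and that it is principal. Hence a separation lies in~$P_H$ if and only if its extensions lie in~$P$. If $\hat r$ and $\hat s$ extend $r$ and~$s$, then $\hat r^*$ extends $r^*$ and $\hat r\vee\hat s$ extends $r\vee s$. Since (P1) says that $r\vee s\in P$ implies $r^*\notin P$, all of (P1), (P2) and robustness pass to~$P_H$.
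\end{remark}

In~\cite{CHM} the root is always on level~$1$, but the construction there has no step for profiles distinguished at order~$0$. In~\cite{EKT} the theorem is stated for connected graphs. For disconnected graphs, level~$0$ cannot be avoided in Corollary~\ref{cor_levels}:

\begin{exam}\label{ex_level}
Let $G$ consist of two disjoint double rays with vertex sets $R_1$ and~$R_2$, and let $\Pcal$ be given by its four ends. Suppose that an invariant tree-decomposition induces a separation $(A,B)$ of finite order with both sides infinite. Then every image of $(A,B)$ under an automorphism is comparable with $(A,B)$ or $(B,A)$. Suppose that $(A,B)$ distinguishes the ends of~$R_1$, where $R_2$ meets $B\sm A$, say. Then reflecting $R_1$ in a vertex of $A\sm B$ violates this condition. The same holds with $R_1$ and $R_2$ exchanged, so we may assume that $B\cap R_1$ and $A\cap R_2$ are finite. Both are empty, since otherwise a long shift of $R_1$ or~$R_2$ violates the condition. Thus $(A,B)=(R_1,R_2)$.

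Now take a canonical tree of tree-decompositions satisfying (a) and~(b) with its root on level~$1$. Consider an invariant node whose graph has vertex set~$V$, such as the root. If its decomposition induces $(R_1,R_2)$, then its level is odd. A child is then unique, hence invariant, and carries the empty graph because $G$ is vertex-transitive. Otherwise at most one part is infinite, and such a part is invariant and hence equal to~$V$. By induction, every node with an infinite graph is invariant and has vertex set~$V$, so it does not distinguish the ends of~$R_1$. On the finite graphs at the other nodes, these ends do not induce profiles.
\end{exam}

\noindent{\bf Further related work.}
Carmesin and Kurkofka~\cite{CK} minimise a crossing number within each `entanglement'. This gives a short construction of canonical trees of tangles for finite graphs, and for locally finite graphs when the order is bounded. Comparing opposite corners, as in the proof of Theorem~\ref{thm_uncross}, is the method of that paper and of~\cite{DK}. The inequality in Lemma~\ref{lem_count} is a form of the familiar submodularity of hypergraph cuts. It replaces their inequalities for crossing separations, whose number can be infinite in our setting. That one minimal separator separates another only if the converse holds too, and that non-crossing minimal separators can be completed to cliques simultaneously, is well known from the theory of minimal triangulations of finite graphs; see Parra and Scheffler~\cite{PS}.

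\end{document}
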